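\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{IntroA}{Theorem \ref{thm:main}}
\newtheorem*{IntroB}{Theorem \ref{thm:all}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Examples}[Theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak X}
\newcommand{\Man}{\mathcal M\mathit{an}}
\newcommand{\Desc}{\mathcal D\mathit{esc}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\R}{\mathbb R}
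\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ad}{Ad}

\title{THE PLUS CONSTRUCTION OVER LIE GROUPOIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Nikolaus and Schweigert proved that one plus construction stackifies a
2-prestack, over manifolds and over Lie groupoids, and that the result is Morita
invariant. We remove the prestack hypothesis and the restriction to bicategories.
For any presheaf of finite categorical level and any Lie groupoid, the equivariant
objects of the stackification form a filtered colimit of descent objects over the
open covers of the manifold of arrows. Over a Lie $n$-groupoid, covers of the
$(2n-1)$-simplices suffice. Over Lie groupoids, the construction is Morita invariant
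for every presheaf.

With no bound on the categorical level, it still yields the stackification over all
Lie groups and over all groupoids with discrete torsion-free isotropy. We determine
exactly the proper Lie groupoids for which the bound can be dropped, and those for
which covers of the objects suffice.
\end{abstract}

\tableofcontents

\section{Introduction}

Higher geometric objects are usually specified in two stages. One first writes down
a presheaf $\X$ of trivial objects on the category $\Man$ of smooth manifolds. Then one
adjoins the locally trivial objects, which produces the stackification $\X^\sharp$. For
computations one needs a description of $\X^\sharp$ by local data. In the presence of
symmetries, this description is needed over a Lie groupoid $\Gamma$.

Nikolaus and Schweigert \cite{NS} gave such a description for presheaves in bicategories
that are \emph{prestacks}, i.e.\ whose morphisms already glue. They showed that a single
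plus construction yields $\X^\sharp$ \cite[Theorem 3.3]{NS}, that $\X^\sharp(\Gamma)$ is
obtained from covers of the manifold $\Gamma_0$ of objects \cite[Proposition 9.1]{NS},
and that it is Morita invariant \cite[Theorem 2.16]{NS}.

Over a \emph{manifold}, the prestack hypothesis is known to be unnecessary. Lurie
proved that presheaves in spaces on paracompact spaces are sheafified in one step
\cite[Theorem 3.5.2]{Lu03}; see also \cite{GMTZ,GM}. Descent for higher \emph{stacks}
along general local epimorphisms is also well understood \cite{Lu09,Bunk}. Over a Lie
groupoid, however, the general descriptions of $\X^\sharp(\Gamma)$ known to us require a
new cover in each degree of the nerve. This is so for hypercovers \cite{DHI} and for Tu's
\v Cech cohomology with coefficients in abelian sheaves \cite{Tu}.

In this paper we show that a cover of one manifold is enough. To an open cover $\cU$ of
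the manifold $\Gamma_h$ of $h$-simplices we attach a descent object
$\Desc_\X(\Gamma,\cU)$, and we write $\X^+_h(\Gamma)$ for the filtered colimit over $\cU$.
The construction of \cite{NS} is the case $h=0$. Our hypothesis on $\X$ is called
\emph{finite defect}. It holds for every presheaf in bicategories, for every presheaf in
$N$-categories with $N<\infty$, and for every prestack in $(\infty,N)$-categories.
The first main result is:

\begin{IntroA}
Let $\X$ be a presheaf of finite defect. Then $\X^+_1(\Gamma)\simeq\X^\sharp(\Gamma)$ for
every Lie groupoid $\Gamma$. More generally,
$\X^+_{2n-1}(\Gamma)\simeq\X^\sharp(\Gamma)$ for every Lie $n$-groupoid, $n\ge1$.
\end{IntroA}

Thus the degree in which one has to cover does not grow with the categorical level of
$\X$. No compactness or properness is assumed.

Morita invariance needs no hypothesis on $\X$ at all. By theorem \ref{thm:morita}, each
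$\X_h^+$ inverts Morita equivalences of Lie groupoids, even where it differs from the
stackification. For a large class of groupoids the hypothesis can also be dropped from
the stackification theorem:

\begin{IntroB}
Suppose that, outside the open orbits, the isotropy groups of the Lie groupoid $\Gamma$
are discrete and torsion-free. Then $\X^+_1(\Gamma)\simeq\X^\sharp(\Gamma)$ for every
presheaf $\X$.
\end{IntroB}

This includes every Lie group $G$. In that case one fixed cover of $G$ carries all
objects of $\X^\sharp(BG)$ for all $\X$ at once, and $\X\mapsto\X^\sharp(BG)$ preserves all
limits (corollary \ref{cor:group}).

Theorem \ref{thm:sharp} shows that these results are sharp. Covers of objects fail, already
for a presheaf in groupoids, as soon as one isotropy group has positive dimension. Among
proper groupoids they suffice exactly for orbifolds. For proper groupoids the condition
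in theorem \ref{thm:all} is also necessary. We leave two questions open: the
corresponding classifications for non-proper groupoids, and the optimal degree for Lie
$n$-groupoids with $n\geq2$. We show that this degree lies between $n$ and $2n-1$.

Sections \ref{sec:presheaves}--\ref{sec:appl} contain the definitions, the theorems and
applications. The proofs occupy sections \ref{sec:lifting}--\ref{sec:sharp}.

\section{Presheaves on Lie groupoids}\label{sec:presheaves}

\subsection{Lie groupoids}

All manifolds, including manifolds of arrows, are Hausdorff and second countable, with
components of bounded dimension. Covers are countable open covers.

A \emph{Lie $n$-groupoid} is a simplicial manifold $\Gamma$ whose horn maps in degree $k$
are surjective submersions for $k\ge1$ and diffeomorphisms for $k>n$ \cite{Zhu}. We write
$\sigma_I$ for the face of $\sigma\in\Gamma_k$ spanned by $I\subset[k]=\{0,\dots,k\}$.
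A manifold is regarded as a constant simplicial manifold. A Lie groupoid is identified
with its nerve, so that a $k$-simplex is a cocycle of arrows $(\sigma_{ij})_{i,j\in[k]}$.

A \emph{Morita equivalence} of Lie groupoids is a $\tau_{sub}$-weak equivalence in the sense of
\cite{NS}. The isotropy group at $x$ is denoted by $G_x$. We use the following standard
facts; see \cite[Chapter 5]{MM} for the first three.

\begin{itemize}
\item[(G1)] For a cover $\cY$ of $\Lambda_0$, let $\Lambda[\cY]$ be the pullback of $\Lambda$
to the disjoint union of the members. If $F:\Gamma\to\Lambda$ is a Morita equivalence,
then for some $\cY$ there is a Morita equivalence $F':\Lambda[\cY]\to\Gamma$ such that
$FF'$ is isomorphic to the projection.
\item[(G2)] A transitive Lie groupoid is Morita equivalent to $BG_x$.
\item[(G3)] Through each $y\in\Gamma_0$ passes a disc $\Sigma_y$ which is transverse to all
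orbits and complementary to the orbit at $y$. Countably many such discs meet all orbits.
The pullback $\Lambda$ of $\Gamma$ to their disjoint union is Morita equivalent to $\Gamma$.
Over $\Sigma_y$, the Lie algebroid of $\Lambda$ has rank $\dim G_y$. In particular, $\Lambda$
is \'etale if all isotropy groups are discrete.
\item[(G4)] If $\Gamma$ is proper, $\Sigma_y$ can be chosen as the open unit ball in an
orthogonal representation of the compact group $G_y$, in such a way that $\Gamma$ restricts
to the action groupoid $\Sigma_y/\!/G_y$. This follows from the Weinstein--Zung
linearization theorem \cite[Theorem 1]{CS}.
\end{itemize}

\subsection{Presheaves in higher categories}

We use the language of $\infty$-categories \cite{Lu09}. Let $\cC$ be a compactly generated
$\infty$-category, for instance that of spaces, spectra, bicategories or
$(\infty,N)$-categories. A \emph{presheaf} is a functor $\X:\Man^{op}\to\cC$ which, as in
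\cite{NS}, sends disjoint unions to products. For a simplicial manifold $\Gamma$, the
$\Gamma$-equivariant objects are given by
$$\X(\Gamma):=\holim_{k\in\Delta}\X(\Gamma_k).$$
For a cover $\cU$ of a manifold $M$, let $\Desc_\X(M,\cU)$ be the value of $\X$ on the
\v Cech nerve. The presheaf $\X$ is a \emph{stack} if all maps
\begin{equation}\label{eq:descent}
\X(M)\to\Desc_\X(M,\cU)
\end{equation}
are equivalences. We write $\X\to\X^\sharp$ for the universal map to a stack.

A morphism $f$ of $\cC$ is \emph{$m$-truncated} if all maps $\Map(c,f)$ have $m$-truncated
fibres.

\begin{Definition}
A presheaf has \emph{finite defect} if there is an integer $m$ such that all the maps
\eqref{eq:descent} are $m$-truncated.
\end{Definition}

\begin{Examples}\mbox{}
\begin{enumerate}
\item Mapping spaces between $N$-categories are $N$-truncated. Hence every presheaf in
$N$-categories, and in particular every presheaf in bicategories, has finite defect.
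\item For a prestack in $(\infty,N)$-categories, the functors \eqref{eq:descent} are fully
faithful. The condition then holds with $m=-1$.
\end{enumerate}
\end{Examples}

\section{The plus construction}\label{sec:plus}

Let $\Gamma$ be a simplicial manifold and $\cU$ a cover of $\Gamma_h$. We put
\begin{equation}\label{eq:pieces}
\Gamma[\cU]_k:=\bigsqcup_{(U_\theta)}\ \bigcap_{\theta}\,(\theta^*)^{-1}(U_\theta).
\end{equation}
Here $\theta$ runs over the monotone maps $[h]\to[k]$, and $(U_\theta)$ over all families
of members of $\cU$. A monotone map $\phi$ acts by
$(\sigma,(U_\theta))\mapsto(\phi^*\sigma,(U_{\phi\theta}))$. This defines a simplicial manifold
over $\Gamma$. It is a familiar type of hypercover; compare \cite[Section 4]{Tu}.

For a Lie groupoid and $h=0$ we get the pullback groupoid of (G1). For a Lie group and
$h=1$, the pieces in degree two are of the form
$\{(g,g')\mid g\in U,\ g'\in U',\ gg'\in U''\}$.

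\begin{Definition}
We set $\Desc_\X(\Gamma,\cU):=\X(\Gamma[\cU])$. The \emph{plus construction in degree $h$} is
$$\X^+_h(\Gamma):=\colim_{\cU}\ \Desc_\X(\Gamma,\cU),$$
where $\cU$ runs over the covers of $\Gamma_h$, directed by refinement.
\end{Definition}

Lemma \ref{lem:small} shows that this diagram is well defined and that
$\X^\sharp(\Gamma[\cU])\simeq\X^\sharp(\Gamma)$. Hence there is a natural comparison map
$$\kappa_h:\ \X^+_h(\Gamma)\to\X^\sharp(\Gamma).$$
For bicategories, $\X_0^+(M)$ is the plus construction of \cite{NS} for open covers. In this
notation, \cite[Theorem 3.3 and Proposition 9.1]{NS} say that $\kappa_0$ is an equivalence
for prestacks in bicategories and Lie groupoids.

\begin{Theorem}\label{thm:main}
Let $\Gamma$ be a Lie $n$-groupoid, $n\geq1$.
\begin{enumerate}
\item For every presheaf $\X$, the object $\X^+_h(\Gamma)$ is independent of $h\ge 2n-1$.
\item If $\X$ has finite defect, then $\kappa_{2n-1}$ is an equivalence.
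\end{enumerate}
\end{Theorem}

Over Lie groupoids there are thus only two plus constructions, $\X_0^+$ and $\X_1^+$.

\begin{Theorem}\label{thm:morita}
For every presheaf $\X$ and every $h\geq0$, pullback along a Morita equivalence
$\Gamma\to\Lambda$ of Lie groupoids is an equivalence $\X^+_h(\Lambda)\to\X^+_h(\Gamma)$.
\end{Theorem}

For a stack we have $\X^+_h(\Gamma)=\X(\Gamma)$, so this contains the Morita invariance of
stacks. In particular, whether $\kappa_h$ is an equivalence for a given $\X$ depends only on
the Morita class of $\Gamma$.

\begin{Theorem}\label{thm:all}
Let $\Gamma$ be a Lie groupoid such that $G_x$ is discrete and torsion-free whenever the
orbit of $x$ is not open. Then $\kappa_1$ is an equivalence for every presheaf.
\end{Theorem}

\begin{Theorem}\label{thm:sharp}
Let $\Gamma$ be a Lie groupoid.
\begin{enumerate}
\item If some isotropy group has positive dimension, there is a presheaf in groupoids for
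which $\kappa_0$ is not an equivalence.
\item If $\Gamma$ is proper, then $\kappa_0$ is an equivalence for all presheaves of finite
defect if and only if all isotropy groups are finite.
\item If $\Gamma$ is proper, then $\kappa_1$ is an equivalence for all presheaves if and only if
$G_x$ is trivial whenever the orbit of $x$ is not open.
\end{enumerate}
\end{Theorem}

\section{Applications of the plus construction}\label{sec:appl}

\subsection{Higher gerbes}

Let $\mathcal A$ be a presheaf of abelian groups on $\Man$. The presheaf
$\X=K(\mathcal A(-),p)$ has finite defect, but in general it is not a prestack. For
$\mathcal A=C^\infty(-,U(1))$, its stackification classifies $(p-1)$-gerbes. Taking connected
components in theorem \ref{thm:main} gives:

\begin{Corollary}
For every Lie groupoid $\Gamma$ and every $p$, the cohomology of $\Gamma$ with coefficients in
the sheaf associated with $\mathcal A$ is
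$$\colim_{\cU}\ H^p\big(\mathcal A(\Gamma[\cU]_\bullet)\big),$$
where $\cU$ runs over the covers of $\Gamma_1$.
\end{Corollary}

For example, a $G$-equivariant gerbe of any degree on $M$ is given by a cocycle for a
single cover of $G\times M$. The formula of \cite{Tu} uses a cover of each $G^k\times M$.

\subsection{Lie groups}

Stackification preserves finite limits, but not infinite products. This defect disappears
upon evaluation on $BG$.

\begin{Corollary}\label{cor:group}
Every Lie group $G$ has a sequence of successively finer covers $\cU_1,\cU_2,\dots$ with the
following properties.
\begin{enumerate}
\item $\X^\sharp(BG)\simeq\colim_j\Desc_\X(BG,\cU_j)$ for every presheaf $\X$.
\item $\Desc_\X(BG,\cU_1)\to\X^\sharp(BG)$ is surjective on $\pi_0$ for every presheaf in spaces.
\end{enumerate}
Moreover, the functor $\X\mapsto\X^\sharp(BG)$ preserves all limits.
\end{Corollary}

The proof is given in section \ref{ssec:sections}.

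\section{Proof of theorem \ref{thm:main}, part 1: Lifting properties}\label{sec:lifting}

\subsection{Small simplices}

Let $\cP$ be the $\infty$-category of presheaves in spaces. By our convention on disjoint
unions, it consists of all contravariant functors from \emph{connected} manifolds to
spaces. From now on, $T$ denotes a connected non-empty manifold. A simplicial manifold, or
any simplicial presheaf of sets, is regarded as an object of $\cP$ by realization. Disjoint
unions of manifolds are coproducts in $\cP$. Every presheaf $\X$ extends to a
limit-preserving functor on $\cP^{op}$, which agrees with the earlier definition on
simplicial manifolds.

A \emph{local equivalence} is a map in $\cP$ which is inverted by stackification.
Stackification is a left exact localization \cite[Section 6.2.2]{Lu09}. Hence local
equivalences are stable under colimits, finite limits, base change and relative Postnikov
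truncation. A local equivalence to a manifold has local sections.

For a cover $\cW$ of $M$, let $\langle\cW\rangle\subset M$ consist of the maps $T\to M$ whose
image lies in a member of $\cW$. A subpresheaf of $M$ which contains some
$\langle\cW\rangle$ is a \emph{covering sieve}; its inclusion is a local equivalence. For a
cover $\cU$ of $\Gamma_h$, define the simplicial subpresheaf $\Gamma^\cU\subset\Gamma$ by
$$\Gamma^\cU_k(T):=\{\sigma:T\to\Gamma_k\mid\theta^*\sigma\in\langle\cU\rangle(T)
\text{ for all monotone }\theta:[h]\to[k]\}.$$

\begin{Lemma}\label{lem:small}
The map $\Gamma[\cU](T)\to\Gamma^\cU(T)$ is a trivial Kan fibration, and $\Gamma^\cU\to\Gamma$ is a
local equivalence.
\end{Lemma}

\begin{proof}
A lift of $f:K\to\Gamma^\cU(T)$ is a choice, for each $h$-simplex $a$ of $K$, of a member of
$\cU$ containing the image of $f(a)$. Such choices extend along inclusions of simplicial
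sets. The second claim holds because each $\Gamma^\cU_k\subset\Gamma_k$ is a covering sieve.
\end{proof}

Thus $\Desc_\X(\Gamma,\cU)\simeq\X(\Gamma^\cU)$, and the transition maps of the plus construction
come from inclusions of subpresheaves.

\begin{Definition}
We say that $\Gamma$ has the \emph{lifting property in degree $h$} if, for every cover $\cU$ of
$\Gamma_h$, every local equivalence $Q\to\Gamma^\cU$ has a section over $\Gamma^\cV$ for some
refinement $\cV$ of $\cU$. The \emph{truncated lifting property} requires this only for maps
$Q\to\Gamma^\cU$ that are $m$-truncated for some $m$.
\end{Definition}

\begin{Lemma}\label{lem:criterion}\mbox{}
\begin{enumerate}
\item The lifting property implies that $\kappa_h$ is an equivalence for all $\X$. The
truncated lifting property implies this for all $\X$ such that $\X\to\X^\sharp$ is $m$-truncated
for some $m$.
\item Suppose that $\Gamma\to\Gamma^\sharp$ is a monomorphism, as it is for a Lie groupoid. Let
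$Q\to\Gamma$ be a local equivalence. If $\kappa_h$ is an equivalence for $\X=Q$, then $Q$ has a
section over some $\Gamma^\cU$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The functors $\Map(c,-)$, for compact $c\in\cC$, preserve limits and filtered colimits and
jointly detect equivalences. They also commute with stackification: $\cC$ is the
$\infty$-category of left exact presheaves on its compact objects, and
$c\mapsto\Map(c,\X)^\sharp$ is again left exact. So we may assume $\X\in\cP$.

By compactness of spheres, it suffices to consider a map $D^k\to\X^\sharp(\Gamma)$ with a lift of
its boundary to some $\X(\Gamma^\cU)$, where $k\ge0$, and to extend the lift after refining $\cU$.
These data form a map from $\Gamma^\cU$ to the target of
$$\X^{D^k}\longrightarrow \X^{S^{k-1}}\times_{(\X^\sharp)^{S^{k-1}}}(\X^\sharp)^{D^k}.$$
The displayed map is a local equivalence, and it is $m$-truncated if $\X\to\X^\sharp$ is. A
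section of its pullback over $\Gamma^\cV$ is the required extension.

2. Since $Q^\sharp\simeq\Gamma^\sharp$, the map $\Gamma\to\Gamma^\sharp$ is a point of $Q^\sharp(\Gamma)$.
A preimage under $\kappa_h$ is a map $\Gamma^\cU\to Q$ over $\Gamma^\sharp$, hence over $\Gamma$.
\end{proof}

We will build sections cell by cell. For a semi-simplicial presheaf $Z$, let
$\mathrm{sk}_kZ$ be the $k$-skeleton of the fat realization. It arises from
$\mathrm{sk}_{k-1}Z$ by attaching $Z_k\times D^k$ along $Z_k\times S^{k-1}$. For simplicial $Z$,
the fat realization is equivalent to the realization.

\begin{Lemma}\label{lem:ext}
Let $Q\to P$ be a local equivalence and $S\times D^k\to P$ a map with a lift to $Q$ over
$S\times S^{k-1}$. There is a local equivalence $E\to S$ whose sections over any $S'\to S$ are
the extensions of the lift to $S'\times D^k$. If $Q\to P$ is $m$-truncated and $k\geq m+2$, then
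$E\to S$ is an equivalence.
\end{Lemma}

\begin{proof}
Take the pullback to $S$ of $Q^{D^k}\to Q^{S^{k-1}}\times_{P^{S^{k-1}}}P^{D^k}$. This is the
$k$-fold iterated diagonal of $Q\to P$. It is a local equivalence, and each passage to the
diagonal lowers the truncation degree by one.
\end{proof}

\subsection{Manifolds}

The next two statements are due to Lurie, in slightly different form; see
\cite[Theorem 3.5.2]{Lu03} and \cite[Lemma 7.2.3.5]{Lu09}. We include proofs in our setting.

\begin{Lemma}\label{lem:shrink}
Let $(A_a)$ be a locally finite family of subsets of a manifold $M$. For each $a$, let $\cW_a$ be
a family of open sets covering $\overline{A_a}$. Then $M$ has a cover $\mathcal N$ such that each
member which meets $A_a$ lies in a member of $\cW_a$.
\end{Lemma}

\begin{proof}
A point $x$ lies in finitely many $\overline{A_a}$. Choose a neighbourhood of $x$ which avoids all
other $A_a$, and which lies in a member of $\cW_a$ for each of these finitely many indices.
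\end{proof}

\begin{Proposition}\label{prop:lurie}
Every local equivalence $Q\to M$ to a manifold has a section over some $\langle\cU\rangle$.
\end{Proposition}

\begin{proof}
We first show by induction on $k$ that $Q$ has a section over the $k$-skeleton of the \v Cech
nerve of some cover. Suppose that we have one over the $(k-1)$-skeleton for $(U_a)$; for $k=0$
this is no condition. By lemma \ref{lem:ext}, extensions exist over the members of some cover of
each intersection $U_{a_0\dots a_k}$.

Choose a locally finite cover $(V_a)$ with $\overline{V_a}\subset U_a$, and apply lemma
\ref{lem:shrink} to the sets $V_{a_0\dots a_k}$. The sets $V_a\cap N$, for $N\in\mathcal N$, form a
cover which refines $(U_a)$ by $(a,N)\mapsto a$. Each of its non-empty $(k+1)$-fold
intersections maps into an open set on which an extension exists. This completes the
induction.

Let $k=\dim M$. Refine once more, to a cover $\cU$ in which every point lies in at most $k+1$
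members, and order its index set. The strictly increasing tuples of indices form a
semi-simplicial subobject of the \v Cech nerve of dimension at most $k$, so $Q$ has a section
over it. Its realization is $\langle\cU\rangle$, since the fibre over $f:T\to M$ is the simplex
spanned by the members containing $f(T)$.
\end{proof}

Hence manifolds have the lifting property, and $\X^\sharp(M)\simeq\colim_\cU\Desc_\X(M,\cU)$.
Filtered colimits preserve $m$-truncated maps. Therefore:

\begin{Corollary}\label{cor:defect}
If $\X$ has finite defect, then $\X\to\X^\sharp$ is $m$-truncated for some $m$.
\end{Corollary}

\section{Proof of theorem \ref{thm:main}, part 2: Refining covers}\label{sec:refine}

A cover of $\Gamma_k$ may become arbitrarily fine towards infinity, whereas a simplex far out in
$\Gamma_k$ can have many faces in a fixed compact set. We will show that such a simplex is
determined by those of its $(2n-1)$-faces which are also far out.

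\subsection{A combinatorial lemma}

Fix $k\geq n\geq1$. A subcomplex $B$ of the simplex on $[k]$ is called \emph{$n$-closed} if it
contains every $J\subset[k]$ with $|J|>n+1$ of which it contains all facets but at most one.

\begin{Lemma}\label{lem:comb}
Let $B$ and $D$ be $n$-closed subcomplexes, neither of which is the full simplex. Then some
face with at most $2n$ vertices belongs to neither.
\end{Lemma}

\begin{proof}
An $n$-closed subcomplex which contains all sets of size $n+1$ is full. So we can choose
$I\notin B$ and $J\notin D$ of size $n+1$ with $|I\cap J|$ maximal. It suffices to show that
$|I\cap J|\geq2$.

For $u\notin I$, the set $I\cup\{u\}$ is not in $B$, so it has a second facet outside $B$. In other
words, $u$ can be exchanged for some element of $I$ so that the result stays outside $B$. The same
holds for $J$ and $D$. Taking $u\in J$ shows that $I\cap J$ is not empty.

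Suppose that $I\cap J=\{v\}$. Pick $u\in J\setminus\{v\}$ and $w\in I\setminus\{v\}$. By
maximality, $u$ can only be exchanged for $v$, so
$(I\setminus\{v\})\cup\{u\}\notin B$. Likewise $(J\setminus\{v\})\cup\{w\}\notin D$. These two
sets share $u$ and $w$, contradicting maximality.
\end{proof}

\subsection{Covers of the nerve}

Given compact sets $K_0,K_1,\dots$ which exhaust a manifold, with
$K_r\subset\mathrm{int}\,K_{r+1}$, we call $\ell(x)=\min\{r\mid x\in K_r\}$ the \emph{level} of
$x$. The level is locally bounded. Hence, for any metric and any numbers $\eta_r>0$, there is a
cover in which each member containing a point of level $r$ has diameter less than $\eta_r$.

\begin{Proposition}\label{prop:refine}
Let $\Gamma$ be a Lie $n$-groupoid, $n\geq 1$, and let $h=2n-1$. For every $k$ and every cover $\cW$
of $\Gamma_k$ there is a cover $\cV$ of $\Gamma_h$ such that each non-empty piece
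$\bigcap_\theta(\theta^*)^{-1}(V_\theta)$ of $\Gamma[\cV]_k$ lies in a member of $\cW$. In
particular, $\Gamma^\cV_k\subset\langle\cW\rangle$.
\end{Proposition}

\begin{proof}
If $k\le h$, pull $\cW$ back along a face map $\Gamma_h\to\Gamma_k$; this map has a section of the
form $\theta^*$. Now let $k\geq2n$.

For $m>n$, any $m$ of the $m+1$ face maps give a closed embedding
$\Gamma_m\to(\Gamma_{m-1})^m$. We can therefore choose inductively an exhaustion $(K_r)$ of
$\Gamma_0\sqcup\dots\sqcup\Gamma_k$ with two properties:
\begin{itemize}
\item each $K_r$ is closed under taking faces;
\item an $m$-simplex, $n<m\le k$, with all facets but at most one in $K_r$ lies in $K_{r+1}$.
\end{itemize}
Put $C=2^{k+1}$. Call $I\subset[k]$ \emph{heavy} for $\sigma\in\Gamma_k$ if $|I|=2n$ and
$\ell(\sigma_I)\geq\ell(\sigma)-C$. Call a family of faces \emph{generating} if the smallest
$n$-closed subcomplex containing it is the full simplex.

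We claim that the heavy faces of $\sigma$ are generating. Let $L=\ell(\sigma)$. If $L\le C$, all
sets of size $2n$ are heavy, and the claim follows from $2n\geq n+1$. Otherwise consider the
subcomplexes $B_r=\{I\mid\sigma_I\in K_r\}$. The chain
$$B_{L-C-1}\subset\dots\subset B_{L-1}$$
has $C+1$ terms, none of them full. So two consecutive terms $B_r=B_{r+1}$ agree, and then $B_r$ is
$n$-closed. Let $D$ be the $n$-closed subcomplex generated by the heavy faces. If $D$ were not
full, lemma \ref{lem:comb} would give a face outside $B_r$ and $D$, which we can enlarge to a set $I$
of size $2n$. But $I\notin B_r$ implies $\ell(\sigma_I)\geq r+1\geq L-C$. Thus $I$ is heavy and lies
in $D$. This contradiction proves the claim.

Fix a metric $d$ on $\Gamma_h$. For a generating family $\mathcal I$ of $h$-faces, the map
$\sigma\mapsto(\sigma_I)_{I\in\mathcal I}$ is a topological embedding. Indeed, the sets $J$ for which
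$\sigma_J$ is a continuous function of $(\sigma_I)_{I\in\mathcal I}$ form an $n$-closed subcomplex.
Hence
$$d_{\mathcal I}(\sigma,\sigma')=\max_{I\in\mathcal I}d(\sigma_I,\sigma'_I)$$
is a metric which induces the topology of $\Gamma_k$. There are only finitely many $\mathcal I$. By
compactness there are thus $\delta_L>0$ such that, for each generating $\mathcal I$, every
$d_{\mathcal I}$-ball of radius $\delta_L$ with centre in $K_L\cap\Gamma_k$ lies in a member of $\cW$.

Choose $\cV$ so that each member containing a point of level $r$ has diameter less than
$\min_{L\le r+C}\delta_L$. Let $\sigma$ be a point of a piece of $\Gamma[\cV]_k$, and let $\mathcal I$ be
its family of heavy faces. For $I\in\mathcal I$ we have $\ell(\sigma)\le\ell(\sigma_I)+C$. So every
$\sigma'$ in the same piece satisfies $d_{\mathcal I}(\sigma,\sigma')<\delta_{\ell(\sigma)}$, and the piece
lies in a member of $\cW$.
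\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
1. Let $h\geq2n-1$. By proposition \ref{prop:refine}, for each cover $\cW$ of $\Gamma_h$ there is a
cover $\cV$ of $\Gamma_{2n-1}$ with $\Gamma^\cV\subset\Gamma^\cW$. Conversely, the pullback $\cW$ of a
given $\cV$ along a face map satisfies $\Gamma^\cW\subset\Gamma^\cV$. So the two systems of
subpresheaves are cofinal in each other.

2. By lemma \ref{lem:criterion} and corollary \ref{cor:defect}, we have to prove the truncated
lifting property in degree $2n-1$. Let $Q\to\Gamma^\cU$ be an $m$-truncated local equivalence.
Suppose that it has a section over $\mathrm{sk}_{k-1}\Gamma^\cV$, where $\cV$ refines $\cU$. Lemma
\ref{lem:ext} gives a local equivalence $E\to\Gamma^\cV_k\subset\Gamma_k$. By proposition
\ref{prop:lurie}, it has a section over some $\langle\cW\rangle$. By proposition \ref{prop:refine},
there is a refinement $\cV'$ of $\cV$ with $\Gamma_k^{\cV'}\subset\langle\cW\rangle$. We obtain a
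section over $\mathrm{sk}_k\Gamma^{\cV'}$.

We do this for $k=0,\dots,m+1$. For $k\geq m+2$, the section extends without further refinement,
again by lemma \ref{lem:ext}.
\end{proof}

\begin{Remark}
Let $\Gamma=K(\R,n)$, so that $\Gamma_k$ is the vector space of normalized real $n$-cocycles on the
$k$-simplex.
\begin{enumerate}
\item The number $2n-1$ in proposition \ref{prop:refine} is optimal. Let $z,w\in\Gamma_{2n-1}$ be the
coboundaries of the indicator cochains of two complementary $(n-1)$-faces. On each proper face,
$z$ or $w$ vanishes. For any cover $\cV$ of $\Gamma_{2n-2}$ there is thus an $\eps>0$ such that each
segment $\{az+tw\mid |t|<\eps\}$, $a\in\R$, lies in one piece of $\Gamma[\cV]_{2n-1}$. So the pieces
do not refine a cover whose diameters tend to zero at infinity.
\item The second part of theorem \ref{thm:main} fails in degrees $h<n$. There $\Gamma_h$ is a point
and $\Gamma^\cU=\Gamma$. The presheaf $\Gamma(T)=K(C^\infty(T),n)$ is a stack, since $C^\infty$ is a
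fine sheaf. Bounded functions give a local equivalence $K(C_b^\infty(-),n)\to\Gamma$. It has no
section, as one sees on $\pi_n$ for $T=\R$. Now apply lemma \ref{lem:criterion}.
\end{enumerate}
\end{Remark}

\section{Proof of theorem \ref{thm:morita}}

Fix $h$, and let $\widehat\Gamma$ be the pro-object $(\Gamma^\cU)_\cU$ of $\cP$. Since covers pull back,
it is functorial in the simplicial manifold $\Gamma$. It suffices to show that $\widehat F$ is
invertible for every Morita equivalence $F$.

The set $\Delta[1]_h$ is finite. So every cover of $(\Gamma\times\Delta[1])_h$ is refined by one which
is the same cover $\cU$ on each copy of $\Gamma_h$, and the associated subpresheaf is
$\Gamma^\cU\times\Delta[1]$. It follows that naturally isomorphic Lie functors induce homotopic maps
of pro-objects.

Let $\cY=(U_a)$ be a cover of $\Gamma_0$. Choose a locally finite cover $\cY'=(V_a)$ with
$\overline{V_a}\subset U_a$. We have Morita equivalences
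$$i:\Gamma[\cY']\to\Gamma[\cY],\qquad\pi:\Gamma[\cY]\to\Gamma,\qquad\pi'=\pi i.$$
If the cover $\cV$ of $\Gamma_h$ is fine enough, then $\Gamma^\cV\subset\Gamma^{\cY'}$. In that case
$\pi'^{-1}(\Gamma^\cV)\to\Gamma^\cV$ is an equivalence, by lemma \ref{lem:small}.

A cover $\cU$ of $\Gamma[\cY]_h$ gives, for each tuple $(a_0,\dots,a_h)$, a cover of the set of
$h$-simplices with vertices in $U_{a_0},\dots,U_{a_h}$. Apply lemma \ref{lem:shrink} to the
corresponding sets for $\cY'$. We get a cover $\cV$ of $\Gamma_h$ such that $i$ maps
$\pi'^{-1}(\Gamma^\cV)$ into $\Gamma[\cY]^\cU$. Hence $i$ induces a map
$$r:\ \widehat\Gamma\simeq\big(\pi'^{-1}(\Gamma^\cV)\big)_\cV\longrightarrow\widehat{\Gamma[\cY]}
\qquad\text{with}\qquad\widehat\pi\, r\simeq\mathrm{id},\quad r\,\widehat{\pi'}\simeq\widehat{i}.$$

So $\widehat\pi$ has a right inverse. By (G1), $\widehat F$ then has a right inverse for every Morita
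equivalence $F$. This applies to $i$, so $r$ has a right inverse as well as a left inverse. Thus $r$
and $\widehat\pi$ are invertible. Finally, in the situation of (G1), the composite
$\widehat F\,\widehat{F'}$ is now invertible and $\widehat{F'}$ has a right inverse. Hence
$\widehat{F'}$ and $\widehat F$ are invertible. \qed

\section{Proof of theorem \ref{thm:all}, part 1: Lie groups}\label{sec:groups}

Without a truncation bound, the argument of section \ref{sec:refine} calls for infinitely many
refinements. For Lie groups we replace refinement by subdivision. In this section $\Gamma=BG$, so
that a simplex is a family with $\sigma_{ij}\sigma_{jl}=\sigma_{il}$. The symbols $\cU$ and $\cW$ denote
covers of $G$. The main step is:

\begin{Proposition}\label{prop:move}
Every cover $\cU$ has a refinement $\cU'$ with the following property. For every refinement $\cW$ of
$\cU$, the inclusion $\Gamma^{\cU'}\to\Gamma^\cU$ factors in $\cP$ through the inclusion
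$\Gamma^\cW\to\Gamma^\cU$.
\end{Proposition}

\subsection{Choice of the refinement}

Fix a Euclidean norm on the Lie algebra $\mathfrak g$. Choose $\rho>0$ such that $\exp$ is a
diffeomorphism on the ball of radius $5\rho$, with inverse $\log$. We also require that, for
$|x|,|w|,|y|\le\rho$,
\begin{equation}\label{eq:bch}
\log(e^xe^we^{-y})=x+w-y+R(x,w,y),
\end{equation}
where $R(0)=0$ and $R$ is $\frac14$-Lipschitz for the maximum of the three norms.

Choose a cover $\cU^*$ such that the union of all its members through any one point lies in a
member of $\cU$. Then choose a continuous function $\eps:G\to(0,\infty)$ such that, for all $g$,
\begin{itemize}
\item $6\,\eps(g)\max(1,\|\Ad_g\|)\le\rho$;
\item the set $N(g)=\{e^zge^{z'}\mid |z|,|z'|\le2\eps(g)\}$ lies in a member of $\cU^*$.
\end{itemize}
For $\sigma,c\in\Gamma_k$, consider the condition
\begin{equation}\label{eq:near}
\sigma_{li}\,c_{ij}\,\sigma_{jl}\in\exp\{w\mid|w|\le\eps(\sigma_{ab})\}
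\qquad\text{for all }l,i,j,a,b\in[k].
\end{equation}
We say that $\sigma$ and $c$ are \emph{$\cU'$-close} if, for all $i\le j$, the elements $\sigma_{ij}$
and $c_{ij}$ lie in a common member of $\cU'$.

For $k=4$, condition \eqref{eq:near} holds on a neighbourhood of the diagonal. By proposition
\ref{prop:refine}, $\cU$ has a refinement $\cU'$ such that $\cU'$-close $4$-simplices satisfy
\eqref{eq:near}. The condition involves only five indices at a time. So it holds for $\cU'$-close
simplices of \emph{every} dimension. This is our choice of $\cU'$.

\subsection{Interpolation}

For $\alpha=(c^0,\dots,c^k)\in(\Gamma_k)^{k+1}$, let $K_\alpha\subset\Gamma_k$ be the set of $\sigma$ which
satisfy \eqref{eq:near} for every $c=c^m$. It is closed, and the case $l=j$ shows that it is compact.
For a face $I$ put $\alpha_I=(c^m_I)_{m\in I}$. Then $\sigma\in K_\alpha$ implies
$\sigma_I\in K_{\alpha_I}$.

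The next lemma interpolates between the vertices of $\sigma$. It is a centre of mass construction in
the spirit of \cite{GKR}, with estimates that do not depend on $k$. We write
$\lambda=(\lambda_0,\dots,\lambda_k)$ for a point of the topological simplex $\Delta^k$.

\begin{Lemma}\label{lem:interpolate}
For all $k$ and $\alpha$ there are continuous maps $z_i:K_\alpha\times\Delta^k\to\mathfrak g$, $i\in[k]$,
smooth in the first variable, with the following properties.
\begin{enumerate}
\item[(a)] $|z_i(\sigma,\lambda)|\le2\eps(\sigma_{ab})$ for all $a,b$, and $z_i(\sigma,\lambda)=0$ if
$\lambda_i=1$.
\item[(b)] If $\lambda$ is supported on $I$ and $i\in I$, then $z_i(\sigma,\lambda)$ agrees with the
value at $(\sigma_I,\lambda)$ of the map belonging to $\alpha_I$.
\item[(c)] For fixed $\lambda$, the element $e^{-z_i(\sigma,\lambda)}\sigma_{ij}e^{z_j(\sigma,\lambda)}$
is a locally constant function of $\sigma\in K_\alpha$.
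\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $l\in[k]$. Put $g_i=\sigma_{li}$ and $w^m_{ij}=\log(g_ic^m_{ij}g_j^{-1})$. In the maximum norm,
$\|w\|\le\eps(\sigma_{ab})\le\rho/6$ for all $a,b$. We look for $u_i=e^{x_i}g_i$ with $\|x\|\le\rho$
such that
\begin{align}
\sum_{j,m}\lambda_j\lambda_m\log(u_ic^m_{ij}u_j^{-1})&=0\quad\text{for all }i,\label{eq:A}\\
\sum_j\lambda_j\log(u_jg_j^{-1})&=0.\label{eq:B}
\end{align}
The logarithms in \eqref{eq:A} are antisymmetric in $i$ and $j$. So the $\lambda$-average over $i$ of
the left-hand sides of \eqref{eq:A} always vanishes. The system is therefore equivalent to the
equations obtained by adding \eqref{eq:B} to each equation \eqref{eq:A}. By \eqref{eq:bch}, these read
$$x_i=-\sum_{j,m}\lambda_j\lambda_m\big(w^m_{ij}+R(x_i,w^m_{ij},x_j)\big).$$
The right-hand side maps the ball $\|x\|\le\rho$ to itself and is a $\frac14$-contraction. Hence there
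is a unique solution. It satisfies $\|x\|\le2\|w\|$, is continuous in $(w,\lambda)$, and is smooth in
$w$. Define $z_i$ by $e^{z_i}=g_i^{-1}u_i$.

This does not depend on $l$. Passing to $l'$ multiplies all $g_i$ on the left by $g=\sigma_{l'l}$.
Multiplying all $u_i$ by $g$ as well conjugates the arguments of the logarithms in \eqref{eq:A} and
\eqref{eq:B}. These logarithms have norm at most $6\|w\|\le6\eps(g)$, so their images under $\Ad_g$ have
norm at most $\rho$. By uniqueness, $(gu_i)$ is the solution for $l'$.

We may thus take $l=i$ and $z_i=x_i$. Together with \eqref{eq:B}, this gives (a). If $\lambda$ is
supported on $I$ and $l\in I$, the equations for $i\in I$ are those of the face. This gives (b).

For (c), let $\sigma'\in K_\alpha$ be near $\sigma$, and put $g'_j=\sigma'_{lj}$. Consider the equation
$$\sum_j\lambda_j\log(e^yu_jg_j'^{-1})=0$$
for $y\in\mathfrak g$. For $\sigma'=\sigma$ it is solved by $y=0$. By \eqref{eq:bch}, the derivative in
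$y$ is there within $\frac14$ of the identity. So there is a small solution $y$ whenever $\sigma'$ is
near enough to $\sigma$. The family $(e^yu_i)$ still satisfies \eqref{eq:A}, and by uniqueness it is
the solution for $\sigma'$. Thus $u_i^{-1}u_j=e^{-z_i}\sigma_{ij}e^{z_j}$ is locally constant.
\end{proof}

\subsection{Subdivision}

\begin{proof}[Proof of proposition \ref{prop:move}]
For $\lambda,\mu\in\Delta^k$, let $i$ and $j$ be the smallest indices with $\lambda_i>0$ and $\mu_j>0$.
Define
$$f_{\lambda\mu}:K_\alpha\to G,\qquad
f_{\lambda\mu}(\sigma)=e^{-z_i(\sigma,\lambda)}\,\sigma_{ij}\,e^{z_j(\sigma,\mu)}.$$
These maps satisfy $f_{\lambda\mu}f_{\mu\nu}=f_{\lambda\nu}$. By (b) they are compatible with passage to
faces, and by (a) they give back the $\sigma_{ij}$ on vertices. The set $N(\sigma_{ij})$ contains both
$f_{\lambda\mu}(\sigma)$ and $c^0_{ij}$. By the choice of $\cU^*$, the whole image of $f_{\lambda\mu}$
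therefore lies in one member of $\cU$.

Call a subset $D\subset\Delta^k$ \emph{good} for $\alpha$ if, for all $\lambda,\mu\in D$, the map
$f_{\lambda\mu}$ sends each connected subset of $K_\alpha$ into a member of $\cW$. All sets of
sufficiently small diameter are good. Indeed, for fixed $i,j$ the expression defining $f_{\lambda\mu}$
is uniformly continuous on the compact space $K_\alpha\times\Delta^k\times\Delta^k$. For $\lambda=\mu$ it
is constant on connected subsets of $K_\alpha$, by (c). The assertion follows by choosing a Lebesgue
number for $\cW$ on its image.

Let $C_\alpha\subset\Sing\Delta^k$ be the union of the $\Sing D$ over all good $D$. We claim that
$C_\alpha$ is weakly contractible. Choose a cover $\mathcal O$ of $\Delta^k$ by good open sets. Let
$\Sing^{\mathcal O}D\subset\Sing D$ consist of the simplices with image in a member of $\mathcal O$. This
inclusion is a weak equivalence, by the theorem on small simplices; see e.g.\
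\cite[Section A.3]{Lu17}. Both sides commute with intersections in $D$. By induction and passage to
filtered colimits, the inclusion remains a weak equivalence after taking the union over all good $D$.
Hence $C_\alpha\simeq\Sing^{\mathcal O}\Delta^k\simeq *$.

Next, consider the bisimplicial set whose $(k,p)$-simplices are the tuples $(\sigma;c^0,\dots,c^p)$,
where $\sigma\in\Gamma^{\cU'}_k(T)$ and each $c^m\in\Gamma_k$ is $\cU'$-close to $\sigma(t)$ for all
$t\in T$. Any value of $\sigma$ is a possible $c^m$. So for fixed $\sigma$ these tuples form a
contractible simplicial set. The diagonal $Y(T)$ therefore maps to $\Gamma^{\cU'}(T)$ by a weak
equivalence. Its $k$-simplices are pairs $(\sigma,\alpha)$ with $\sigma(T)\subset K_\alpha$, and their
faces are the pairs $(\sigma_I,\alpha_I)$.

On the category of simplices of $Y(T)$ and face inclusions, we have three diagrams of weakly
contractible simplicial sets:
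$$\Delta[k]\ \subset\ \Sing\Delta^k\ \supset\ C_\alpha.$$
The third is a diagram because good sets for $\alpha_I$ are good for $\alpha$. Send a singular simplex
with vertices $\lambda^0,\dots,\lambda^p$ to the cocycle $(f_{\lambda^a\lambda^b}\circ\sigma)_{a,b}$. This
defines maps $\Sing\Delta^k\to\Gamma^\cU(T)$ which are compatible with face inclusions. On $\Delta[k]$
they give $\sigma$, and they send $C_\alpha$ into $\Gamma^\cW(T)$.

The homotopy colimit of the first diagram is the fat realization of $Y(T)$. With the Bousfield--Kan
formula for homotopy colimits we obtain a zigzag
$$\Gamma^{\cU'}(T)\xleftarrow{\sim}\hocolim\Delta[k]\xrightarrow{\sim}\hocolim\Sing\Delta^k
\xleftarrow{\sim}\hocolim C_\alpha\to\Gamma^\cW(T)$$
of maps over $\Gamma^\cU(T)$. It is strictly natural in $T$, because pullback does not change $\alpha$.
This is the required factorization.
\end{proof}

\subsection{Sections}\label{ssec:sections}

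Proposition \ref{prop:move} says that the pro-object $(\Gamma^\cU)$ is movable in the sense of shape
theory. We combine it with the argument by which Spie\.z \cite{Sp} showed that movable towers are
uniformly movable.

\begin{Proposition}\label{prop:groups}
Every local equivalence $Q\to\Gamma^\cU$ has a section over $\Gamma^{\cU'}$. In particular, $BG$ has the
lifting property in degree one.
\end{Proposition}

\begin{proof}
Let $Q_m$ be the $m$-truncation of $Q$ over $\Gamma^\cU$. Then $Q_{-2}=\Gamma^\cU$. Truncations and limits
in $\cP$ are computed objectwise, so $Q=\lim_mQ_m$. Each $Q_{m+1}\to Q_m$ is a truncated local
equivalence. The truncated lifting property, proved in section \ref{sec:refine}, gives successive
refinements $\cW_{-2}=\cU,\cW_{-1},\dots$ and maps $s_m:\Gamma^{\cW_m}\to Q_m$. Here $s_{-2}$ is the
identity, and $s_{m+1}$ lifts the restriction of $s_m$.

Let $\cW'_m$ be the refinement of $\cW_m$ from proposition \ref{prop:move}, with $\cW'_{-2}=\cU'$. That
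proposition provides maps $r_m:\Gamma^{\cW'_m}\to\Gamma^{\cW'_{m+1}}$ over $\Gamma^{\cW_m}$. Put
$$q_m=s_m\circ r_{m-1}\circ\dots\circ r_{-2}:\ \Gamma^{\cU'}\to Q_m.$$
Then $q_{-2}$ is the inclusion. Since $r_m$ is a map over $\Gamma^{\cW_m}$, the map $q_{m+1}$ lifts $q_m$
up to homotopy. Choosing such homotopies gives a section $\Gamma^{\cU'}\to\lim_mQ_m$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:group}]
As in lemma \ref{lem:criterion}, it suffices to treat presheaves in spaces. Put $\cU_0=\{G\}$ and
$\cU_{j+1}=\cU_j'$. Proposition \ref{prop:groups} and the proof of lemma \ref{lem:criterion} show the
following. Given $D^k\to\X^\sharp(BG)$, any lift of its boundary to $\X(\Gamma^{\cU_j})$ extends to a lift
of the disc in $\X(\Gamma^{\cU_{j+1}})$. This proves the first assertion, and the case $k=j=0$ is the
second.

For a family $(\X_a)$, the extension can be made in all factors at once. So
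$$\colim_j\prod_a\X_a(\Gamma^{\cU_j})\longrightarrow\prod_a\X_a^\sharp(BG)$$
is an equivalence. Its source is $(\prod_a\X_a)^\sharp(BG)$. Thus $\X\mapsto\X^\sharp(BG)$ preserves
products. It is also left exact, so it preserves all limits.
\end{proof}

\section{Proof of theorem \ref{thm:all}, part 2: \'Etale groupoids}\label{sec:etale}

For \'etale groupoids without torsion, infinitely many refinements can be achieved by one cover. We
need the following lemma.

\begin{Lemma}\label{lem:etale}
Let $R$ and $M$ be manifolds. On each component of $R$, let a finite non-empty family of local
diffeomorphisms $p$ to $M$ be given. Suppose that, for every compact $K\subset M$, the points of $R$
which are sent to $K$ by all $p$ form a compact set. Then for every cover $\cW$ of $R$ there is a cover
$\cV$ of $M$ with the following property: if $A\subset R$ is connected and each $p(A)$ lies in a member of
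$\cV$, then $A$ lies in a member of $\cW$.
\end{Lemma}

\begin{proof}
Choose a metric and an exhaustion $(K_r)$ of $M$. Let $C_r\subset R$ be the compact set belonging to
$K_r$. Every point of $R$ has connected compact neighbourhoods $N'\subset\mathrm{int}\,N$ such that $N$
lies in a member of $\cW$ and all $p$ are injective on $N$. The sets $p(N')$ and $p(\partial N)$ have
positive distance. So a connected set $A$ which meets $N'$ stays in $N$, provided that one of the sets
$p(A)$ is small enough.

By compactness there is thus a $\delta_r>0$ such that a connected set $A$ meeting $C_r$ lies in a member
of $\cW$ as soon as one $p(A)$ has diameter less than $\delta_r$. Choose $\cV$ so that each member
containing a point of level $r$ has diameter less than $\delta_r$. Given $A$ as in the statement, pick
$x\in A$, and pick $p$ for which the level $r$ of $p(x)$ is maximal. Then $x\in C_r$, and $p(A)$ has
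diameter less than $\delta_r$.
\end{proof}

\begin{Proposition}\label{prop:etale}
An \'etale Lie groupoid $\Gamma$ with torsion-free isotropy groups has the lifting property in degree
one.
\end{Proposition}

\begin{proof}
Simplices of $\Gamma$ can be pulled back along arbitrary maps $\theta:[p]\to[k]$. Call $\sigma$
\emph{reduced} if $\sigma_{ij}$ is not a unit for $i\ne j$. The units are open and closed in $\Gamma_1$, so
the reduced simplices form an open and closed subset $R_k\subset\Gamma_k$.

The symmetric group $\mathfrak S=\mathfrak S_{k+1}$ acts freely on $R_k$. Indeed, suppose that $\pi$ fixes
$\sigma$. Then $\sigma_{i,\pi(i)}$ lies in an isotropy group, and its $m$-th power is
$\sigma_{i,\pi^m(i)}$. So it has finite order. It is therefore a unit, and $\pi(i)=i$.

Let $Q\to\Gamma^\cU$ be a local equivalence. We consider subpresheaves $Z\subset\Gamma^\cU$ which are
stable under all $\theta^*$ and for which each $Z_k$ is a covering sieve. We start with the one
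consisting of the $\sigma$ with $\sigma_{ij}\in\langle\cU\rangle$ for all $i,j$. Put $S_k=Z_k\cap R_k$. Let
$F_kZ$ consist of the pullbacks of simplices of $Z$ of dimension at most $k$.

Since $T$ is connected, every simplex of $Z(T)$ is of the form $\theta^*\sigma$ with $\theta$ surjective
and $\sigma$ reduced, uniquely up to a permutation. Hence $F_kZ$ arises from $F_{k-1}Z$ by attaching
$$(S_k\times J_k)/\mathfrak S\qquad\text{along}\qquad(S_k\times\partial J_k)/\mathfrak S.$$
Here $J_k$ is the simplicial set of all maps $[p]\to[k]$, and $\partial J_k$ consists of the
non-surjective ones. This pair is weakly equivalent to $(\Delta[k],\partial\Delta[k])$. The quotients are
homotopy quotients, because the action is free.

Suppose that $Q$ has a section over $F_{k-1}Z$. The construction of lemma \ref{lem:ext}, applied to
$(J_k,\partial J_k)$, gives an $\mathfrak S$-equivariant local equivalence $E\to S_k$. Its equivariant
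sections are the extensions to $F_kZ$. The homotopy quotient of $S_k$ is a covering sieve of the
manifold $R_k/\mathfrak S$. So proposition \ref{prop:lurie} applies to the homotopy quotient of $E$.
Pulling back to $R_k$, we get an equivariant section of $E$ over an invariant covering sieve
$S_k'\subset S_k$.

Now keep only those simplices of $Z$ whose reduced $k$-dimensional pullbacks all lie in $S'_k$. This
does not change $F_{k-1}Z$, and the section extends to the new $F_kZ$. We repeat this for all $k$ and
take the intersection. Each $F_kZ$ changes only finitely often. So we end with a subpresheaf $Z$ of
the same kind, over which $Q$ has a section.

It remains to find $\cV$ with $\Gamma^\cV\subset Z$. It suffices that every reduced simplex of
$\Gamma^\cV_k(T)$ lies in $S_k(T)$, for all $k$. This follows from lemma \ref{lem:etale}, applied to
$R=\bigsqcup_kR_k$, $M=\Gamma_1$ and the maps $\sigma\mapsto\sigma_{ij}$ for $i\le j$. To check its
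hypothesis, let $K\subset\Gamma_1$ be compact. In each $R_k$, the simplices with all these edges in $K$
form a compact set. This set is empty for large $k$: the arrows $\sigma_{00},\dots,\sigma_{0k}$ are
distinct and have a common endpoint, while $K$ meets the source and target fibres in a bounded number of
points.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:all}]
At a point whose orbit is not open, the anchor of the Lie algebroid is injective and not surjective.
This remains so nearby. Hence $\Gamma$ is the disjoint union of its restrictions to the open orbits and
of a groupoid with discrete torsion-free isotropy. By (G2), (G3) and theorem \ref{thm:morita}, we may
assume that $\Gamma$ is a disjoint union of groupoids $BG$ and of an \'etale groupoid with torsion-free
isotropy.

Each summand has the lifting property, by propositions \ref{prop:groups} and \ref{prop:etale}. So does
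$\Gamma$, since covers and sections can be chosen on each summand separately. Lemma \ref{lem:criterion}
completes the proof.
\end{proof}

\section{Proof of theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Covers of objects}

\begin{proof}[Proof of the first assertion]
By theorem \ref{thm:morita}, we may replace $\Gamma$ by the groupoid of (G3). Choose $x$ with $\dim G_x$
maximal. The rank of the Lie algebroid is everywhere at most $\dim G_x$. So the anchor vanishes along
the orbit of $x$. For every $y$ in this orbit, the target map is therefore locally constant on
$s^{-1}(y)$.

Since $s$ is a submersion, $\Gamma_1$ has a cover $\cW$ by relatively compact sets which meet each source
fibre in a contractible or empty set. Let $Q(T)$ be the subgroupoid of the groupoid $\Gamma(T)$ which has
all objects and is generated by the arrows in $\langle\cW\rangle(T)$. The inclusion $Q\to\Gamma$ is a local
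equivalence.

Let $\gamma:T\to G_y$ be an automorphism in $Q(T)$ of the constant map to a point $y$ in the orbit of $x$.
It is a composite of generators and their inverses. By induction, each factor has constant source and
target. By the choice of $\cW$, each factor has relatively compact image and is homotopic to a constant
through arrows with the same source and target. Hence $\gamma$ is null-homotopic and has relatively
compact image in $G_y$.

Take for $T$ the identity component of $G_x$, and let $\gamma$ identify it with the identity component of
$G_y$. A closed manifold of positive dimension is not contractible, so $\gamma$ is not in $Q(T)$. The
objects of $\Gamma(T)$ isomorphic to the constant map $x$ are exactly the constant maps $y$ as above. Thus
$Q(T)\to\Gamma(T)$ has no section over the component of $x$, as one sees on fundamental groups. For every
cover $\cU$ of $\Gamma_0$, this component lies in $\Gamma^\cU(T)$. By lemma \ref{lem:criterion}, $\kappa_0$ is
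not an equivalence for $Q$.
\end{proof}

\begin{proof}[Proof of the second assertion]
The isotropy groups of a proper groupoid are compact, so the first assertion shows that the condition
is necessary. Conversely, let them be finite. By (G3) and theorem \ref{thm:morita}, we may assume that
$\Gamma$ is proper and \'etale. Apply lemma \ref{lem:etale} to $s,t:\Gamma_1\to\Gamma_0$. It gives, for each
cover $\cW$ of $\Gamma_1$, a cover $\cV$ of $\Gamma_0$ with $\Gamma^\cV\subset\Gamma^\cW$. We also have
$\Gamma^{s^{-1}\cV}=\Gamma^\cV$. Hence $\X_0^+(\Gamma)\simeq\X_1^+(\Gamma)$ for all $\X$, and theorem
\ref{thm:main} applies.
\end{proof}

\subsection{Presheaves of infinite defect}

\begin{proof}[Proof of the third assertion]
The condition is sufficient by theorem \ref{thm:all}. Suppose that the orbit of $x$ is not open and that
$G_x$ is non-trivial. The compact group $G_x$ contains a non-trivial finite cyclic group $H$. Let
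$\Sigma_x$ be a ball as in (G4); it has positive dimension.

The function $\min(|v|,\frac12)$ on $\Sigma_x$ extends to an invariant function $\varphi$ on $\Gamma_0$, with
value $\frac12$ outside the saturation of $\Sigma_x$. It is continuous, because that saturation is open and,
by properness, the saturation of the closed ball of radius $\frac12$ is closed. By invariance, $\varphi$
defines a function on each $\Gamma_k$.

Let $S_k\subset\Gamma_k$ be the covering sieve of those $\sigma:T\to\Gamma_k$ for which $\varphi(\sigma(T))$
lies in an open interval of length $1/(k+1)$. These sieves are stable under face maps. Their fat
realization $Q$ maps to $\Gamma$ by a local equivalence. By lemma \ref{lem:criterion}, it suffices to show
that $Q$ has no section over $\Gamma^\cU$ for any cover $\cU$ of $\Gamma_1$.

Assume that it has one. For a small ball $B\subset\Sigma_x$ about the origin, the nerve of $B/\!/H$ maps
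into $\Gamma^\cU$. So $B/\!/H\to\Gamma$ lifts to $Q$. This means that the action of $H$ on the space $\Phi$ of
sections of $B\times_\Gamma Q\to B$ has a homotopy fixed point.

We compute $\Phi$ degreewise, using that realizations in $\cP$ commute with base change and with
evaluation on $B$. The fibre product $B\times_\Gamma\Gamma_k$ is the manifold of $(k+1)$-tuples of arrows
with a common source in $B$. Hence $\Phi$ is the realization of a semi-simplicial set. Its $k$-simplices
are the tuples $(\gamma_0,\dots,\gamma_k)$ of sections $B\to\Gamma_1$ of the source map whose associated
simplex lies in $S_k(B)$.

Since $\varphi$ is not constant on $B$, there are no such tuples for large $k$. An element $a\in H$ acts by
$(a\gamma)(av)=\gamma(v)\circ(a,v)^{-1}$, where $(a,v)$ is the arrow from $v$ to $av$. Evaluation at $v=0$
shows that $H$ permutes the simplices freely. So the homotopy quotient of $\Phi$ is the
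finite-dimensional CW complex $\Phi/H$. A homotopy fixed point makes $BH$ a homotopy retract of it. This
is impossible, because $BH$ has non-zero cohomology in arbitrarily high degrees.
\end{proof}

\end{document}
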